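# Multiplicities from Milnor fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a formula for the multiplicity of an arbitrary complex hypersurface singularity in terms of the homology of tubes around its Milnor fiber. It follows that the multiplicity is determined by the outer Lipschitz geometry of the Milnor fibers. It also follows that the metric form of Zariski's multiplicity question has a positive answer, in every dimension, for cyclic covers of a common, sufficiently large degree.

**Contents**

§0. Introduction
§1. Statements of the result
§2. The proof: preliminaries and the tube formula
§3. The proof: behavior under bi-Lipschitz maps
§4. Remarks and applications

## §0. Introduction

A hypersurface singularity can be measured algebraically, by Segre classes, or topologically, by its Milnor fiber. Aluffi's formula [Aluffi] computes MacPherson's Chern class from the Segre class of the scheme defined by an equation and its first partials. By [P-P], this Segre class therefore controls the characteristic class of the function recording Euler characteristics of Milnor fibers. One may ask for a passage in the opposite direction, starting with the simplest Segre class of all: that of a point of the hypersurface, which is its multiplicity.

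Zariski asked whether the multiplicity is determined by the embedded topological type [Zariski]. The *metric* form of his question assumes instead a bi-Lipschitz homeomorphism of the two hypersurfaces. The answer is then positive for curves and surfaces [B-F-S]; for the next case see [Sampaio2]. It is negative in higher codimension [B-F-S-V].

In arbitrary dimension, the multiplicity is known to be preserved by bi-Lipschitz right-left equivalence of the equations [R-T]. More generally, it is preserved by homeomorphisms which respect both $|x|$ and $|f(x)|$ up to constants [C-M-T]. Under such hypotheses one can use the fact that, for a germ $f$ of multiplicity $d$, the fiber $F_t=\{f=t\}$ lies at distance about $|t|^{1/d}$ from the singular point.

The singular point does not belong to $F_t$, and in general $F_t$ does not locate it to that precision (§4.2). We show that the length $|t|^{1/d}$ is nevertheless visible in $F_t$ itself.

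**Theorem.** *Let $f$ be a holomorphic germ of multiplicity $d\ge2$. The largest radius at which a tube around $F_t$ carries persistent homology is comparable to $|t|^{1/d}$.*

The singularity need not be isolated, nor the hypersurface reduced. The result is given three forms in §1:

— in §1.1, the precise version of the statement above;

— in §1.2, the invariance of the multiplicity under bi-Lipschitz maps between Milnor fibers;

— in §1.3, its invariance under bi-Lipschitz maps between the hypersurfaces $z^N=f(x)$ and $z^N=g(y)$, for large $N$.

This falls short of the metric form of Zariski's question, which concerns $f=0$ and $g=0$ themselves. We do not settle that question.

The main step replaces first partials with all partials of order at most $d$. These describe the tube, up to constants, as the image of the Milnor fiber of a function on an auxiliary singular space, under a map with convex fibers. That function lies in the square of the maximal ideal. A theorem of A'Campo then prevents its Milnor fiber from being acyclic.

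Several ingredients have close precedents. The radius above is modeled on the filling radius of [Gromov]. Homology of metric neighborhoods was developed into a Lipschitz invariant of germs in [B-H-P-S]. Lefschetz numbers of sets defined by valuative inequalities are studied in [H-L]. Our use of Lipschitz extensions follows [Sampaio1].

Homology is singular, reduced, and with rational coefficients; cycles are reduced cycles. We do not distinguish a chain from its support. Subsets of Euclidean space always carry the *outer* metric, that is, the restriction of the Euclidean distance.

## §1. Statements of the result

### §1.1. Multiplicity and tubes

Let $f$ be a nonconstant holomorphic function near a small closed ball $B_0$ centered at $0\in\mathbb C^n$, with $f(0)=0$. Its *multiplicity* $d$ is its order of vanishing at $0$. Put $F_t=f^{-1}(t)\cap B_0$.

We write $B(p,r)$ for a closed ball, and
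$$A^\sigma=\{x:\operatorname{dist}(x,A)\le\sigma\}$$
for the tube of radius $\sigma$ around a closed set $A$.

Choose a sufficiently small ball $B=B(0,\epsilon)$, and then a sufficiently small $\sigma_0>0$. Define
$$\operatorname{rad}(t)=\sup\left\{\sigma\le\sigma_0:\ \widetilde H_*(F_t^\sigma\cap B)\to\widetilde H_*(F_t^{2\sigma}\cap B)\text{ is nonzero}\right\}.$$

**Theorem I.1.** *If $d\ge2$, there are constants $C_1,C_2>0$ such that, for all small $t\ne0$,*
$$C_1|t|^{1/d}\le\operatorname{rad}(t)\le C_2|t|^{1/d}.$$
*In particular,*
$$d=\lim_{t\to0}\frac{\log|t|}{\log\operatorname{rad}(t)}.$$

### §1.2. Multiplicity and the Lipschitz geometry of Milnor fibers

Let $g$ be a second germ, with multiplicity $e$ and fibers $G_s$. Let $t_k,s_k$ be sequences of nonzero complex numbers tending to $0$.

We say that $F_{t_k}$ and $G_{s_k}$ are *uniformly bi-Lipschitz* if there are a constant $L\ge1$ and $L$-bi-Lipschitz bijections $\phi_k:A_k\to A'_k$ with the following properties:

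— $A_k\subset F_{t_k}$ and $A'_k\subset G_{s_k}$ are closed, and contain all points of these fibers in fixed neighborhoods of the origins;

— $\phi_k(x_k)\to0$ whenever $x_k\in A_k$ and $x_k\to0$.

No rate of convergence is prescribed in the second condition. The maps need not be related to each other or to the monodromy, and need not extend to ambient homeomorphisms. The relation is symmetric, since the $F_{t_k}$ contain points tending to $0$.

**Theorem I.2.** *Suppose that $F_{t_k}$ and $G_{s_k}$ are uniformly bi-Lipschitz.*

1. *If $d\ge2$, then $|t_k|^{1/d}=O(|s_k|^{1/e})$.*
2. *If $s_k=t_k$, or more generally if $\log|s_k|/\log|t_k|\to1$, then $d=e$.*

### §1.3. Multiplicity and cyclic covers

Consider the cyclic covers branched along the two hypersurfaces:
$$X_N=\{(x,z):z^N=f(x)\},\qquad Y_N=\{(y,z):z^N=g(y)\}.$$
For $N\ge\max(d,e)$ these are hypersurfaces of multiplicities $d$ and $e$.

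**Theorem I.3.** *For any two germs $f,g$ there is an integer $N_0$ with the following property. If the germs $(X_N,0)$ and $(Y_N,0)$ are bi-Lipschitz homeomorphic for a single $N\ge N_0$, then $d=e$.*

The homeomorphism need not be ambient or subanalytic, and need not respect the coordinate $z$.

## §2. The proof: preliminaries and the tube formula

### §2.1. Distance to a fiber

Set
$$S_\sigma(x)=\sum_{1\le|\alpha|\le d}\sigma^{|\alpha|}\,|\partial^\alpha f(x)|.$$
Then $S_{\lambda\sigma}\ge\lambda S_\sigma$ for $\lambda\ge1$. Some partial of order $d$ is nonzero at $0$, so near $0$ the function $S_\sigma$ is bounded below by a positive constant times $\sigma^d$.

**Lemma II.1.** *There is $C\ge1$ such that, for all sufficiently small $x$, $t$ and $\sigma>0$:*

1. *if $\operatorname{dist}(x,F_t)\le\sigma$, then $|f(x)-t|\le C\,S_\sigma(x)$;*
2. *if $\operatorname{dist}(x,F_t)\ge\sigma$, then $S_\sigma(x)\le C\,|f(x)-t|$;*
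3. $\operatorname{dist}(x,F_t)\le C\,|f(x)-t|^{1/d}$.

*The value $t=0$ is allowed.*

*Proof.* Statement (1) is Taylor's formula: the remainder $O(\sigma^{d+1})$ is absorbed by the lower bound for $S_\sigma$.

For (2), choose a unit vector $v_0$ on which the initial form of $f$ is nonzero. Weierstrass preparation, with parameters $(x,v,t)$ near $(0,v_0,0)$, gives
$$f(x+\lambda v)-t=u(\lambda,x,v,t)\prod_{i=1}^d(\lambda-\lambda_i).$$
Here $|u|$ is bounded above and below, and the roots $\lambda_i$ are small. We may assume $|v|\le2$, so the hypothesis gives $|\lambda_i|\ge\sigma/2$. For $|\lambda|\le\sigma$ we then have $|\lambda-\lambda_i|\le3|\lambda_i|$, and hence
$$|f(x+\lambda v)-t|\le C'|f(x)-t|.$$
Cauchy's inequalities bound $\sigma^j|D^jf(x)(v,\dots,v)|$, for $1\le j\le d$, by a constant times $|f(x)-t|$. This holds for all $v$ in a fixed ball around $v_0$. The supremum over that ball is a norm on the space of forms of degree $j$, so a bound of the same kind holds for each coefficient. This proves (2).

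For (3), fix an admissible value $\sigma_1$ of $\sigma$, and apply (2) with $\sigma=\min(\sigma_1,\operatorname{dist}(x,F_t))$. We get $\sigma^d=O(|f(x)-t|)$. For small $x$ and $t$ this forces $\sigma<\sigma_1$, and (3) follows. ∎

In particular, for $x$ and $t$ small,
$$|\operatorname{dist}(x,F_t)-\operatorname{dist}(x,F_0)|\le C|t|^{1/d}.\tag{$*$}$$
Indeed, apply (3) to the point of either fiber nearest to $x$.

### §2.2. Tubes around a fixed set

The following fact is standard.

**Lemma II.2.** *Let $Q$ be a compact subanalytic set, and let $\delta\ge0$ be a continuous subanalytic function on $Q$. There are $\sigma_1>0$, $0<a\le1$, and a strong deformation retraction $h_\tau$, $0\le\tau\le1$, of $\{\delta\le\sigma_1\}$ onto $\{\delta=0\}$ such that*
$$\delta(h_\tau(x))\le\delta(x),\qquad |h_\tau(x)-x|\le\delta(x)^a.$$

*Proof.* By the triangulation theorem for functions ([Coste], Chapter 4), $Q$ has a finite subanalytic triangulation in which $\delta$ is affine on each simplex. Take $\sigma_1$ smaller than every positive value of $\delta$ at a vertex.

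Multiply by $1-\tau$ the barycentric coordinates of the vertices where $\delta>0$, and rescale the other coordinates proportionally to keep the sum equal to $1$. This defines a continuous subanalytic deformation retraction with $\delta\circ h_\tau=(1-\tau)\delta$.

The function $|h_\tau(x)-x|$ vanishes where $\delta(x)=0$. The second estimate is therefore Łojasiewicz's inequality, after decreasing $a$ and $\sigma_1$. ∎

Apply the lemma to the distances from $F_0$ and from $G_0$, on the balls used to define these sets. From now on $a$ is an exponent which works for both.

### §2.3. Tubes as images of Milnor fibers

We use the following results. Let $(W,0)$ be a complex analytic germ embedded in affine space, with arbitrary singularities. Let $t$ be a holomorphic function on $W$ vanishing at $0$, with fibers $W_t$.

**(a)** ([Lê].) For a sufficiently small closed ball $D$ centered at $0$, the sets $W_t\cap D$ form a fibration over a small punctured disk. If $D'\subset D$ is a smaller ball, then $W_t\cap D'\subset W_t\cap D$ induces an isomorphism in homology for all small $t\ne0$.

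**(b)** ([A'Campo]; see also [G-L-N].) If $t\in\mathfrak m_{W,0}^2$, the monodromy of this fibration has Lefschetz number $0$.

A self-map of a nonempty acyclic space has Lefschetz number $1$. So in case (b) the Milnor fiber, if nonempty, has nonzero reduced homology.

Now assume $d\ge2$. Let $N$ be an integer larger than $d$, or let $N=\infty$. For $t\ne0$ and $c>0$ write
$$\rho=|t|^{1/d},\qquad r=|t|^{1/N},\qquad T_c=F_t^{\,c\rho}\cap B(0,cr),$$
with $r=1$ if $N=\infty$.

**Proposition II.1.** *There is $0<c_0\le1$ such that, for each $0<c\le c_0$ and all sufficiently small $t\ne0$, the map*
$$\widetilde H_*(T_c)\to\widetilde H_*(T_{c_0})$$
*is nonzero.*

*Proof.* Regard $t$ as a coordinate. Introduce further coordinates $\xi_1,\dots,\xi_n$, and $b_\alpha,\beta_\alpha$ for $1\le|\alpha|\le d$. Impose the equations
$$\begin{aligned}
t&=f(x)+\sum_{1\le|\alpha|\le d}b_\alpha\,\partial^\alpha f(x),\\
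b_\alpha^{\,d}&=t^{|\alpha|}\beta_\alpha&&(|\alpha|<d),\\
b_\alpha&=t\,\beta_\alpha&&(|\alpha|=d),\\
x_i^N&=t\,\xi_i&&(1\le i\le n).
\end{aligned}$$
If $N=\infty$, omit the $\xi_i$ and the last line. Let $W$ be the closure of the set of solutions with $t\ne0$.

By Lemma II.1(3), $F_t$ has a point $x$ with $|x|\le C\rho$. Together with $b=\beta=0$ it determines a point of $W_t$. This point tends to the origin with $t$, because $N>d$. Thus $0\in W$, and the Milnor fiber of $t$ at $0$ is nonempty.

Every term on the right of the first equation lies in $\mathfrak m_{W,0}^2$. For $f$ this is the hypothesis $d\ge2$. For $|\alpha|<d$, both $b_\alpha$ and $\partial^\alpha f$ vanish at the origin. For $|\alpha|=d$, we have $b_\alpha=t\beta_\alpha$. Hence (b) applies.

For $t\ne0$, a point of $W_t$ is determined by $(x,b)$. Define
$$M_c=\left\{(x,b)\in W_t:\ |x|\le cr,\quad |b_\alpha|\le(c\rho)^{|\alpha|}\text{ for all }\alpha\right\}.$$
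These inequalities are equivalent to bounds, independent of $t$, on $\beta$ and $\xi$ (on $\beta$ and $x$ if $N=\infty$).

Fix a ball $D$ as in (a). There is $0<c_1\le1$ such that $M_{c_1}\subset D$ for small $t$. For each $c\le c_1$ there is then a ball $D'$ such that
$$W_t\cap D'\subset M_c\subset M_{c_1}\subset W_t\cap D.$$
By (a) and (b), the composite inclusion is nonzero in reduced homology for small $t$. So is $M_c\subset M_{c_1}$.

As $b$ varies in the prescribed polydisk, $\sum b_\alpha\partial^\alpha f(x)$ fills the disk of radius $S_{c\rho}(x)$. The projection $(x,b)\mapsto x$ therefore maps $M_c$ onto
$$P_c=\{x:\ |x|\le cr,\quad |f(x)-t|\le S_{c\rho}(x)\}.$$
Each fiber is the intersection of a polydisk with an affine hyperplane, so it is compact and convex. Both sets are compact and subanalytic, hence triangulable. By the Vietoris–Begle theorem, the projection induces an isomorphism in homology. It commutes with the inclusions, so $P_c\subset P_{c_1}$ is nonzero in reduced homology.

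It remains to compare $P_c$ with $T_c$. Lemma II.1(1) gives $T_c\subset P_{Cc}$. Conversely, if $x\in P_c$ had distance at least $2Cc\rho$ from $F_t$, Lemma II.1(2) would give
$$2C\,S_{c\rho}(x)\le S_{2Cc\rho}(x)\le C|f(x)-t|\le C\,S_{c\rho}(x).$$
This is impossible, since $S_{c\rho}(x)>0$. So $P_c\subset T_{2Cc}$.

With $c_0=c_1/C$ we obtain, for $c\le c_0$,
$$P_{c/(2C)}\subset T_c\subset T_{c_0}\subset P_{c_1},$$
and the statement follows. ∎

### §2.4. Proof of Theorem I.1

Take $N=\infty$, and let the radius $\epsilon$ of $B$ be at most $c_0/2$. Then
$$T_\epsilon=F_t^{\,\epsilon\rho}\cap B\ \subset\ F_t^{\,2\epsilon\rho}\cap B\ \subset\ T_{c_0}.$$
Proposition II.1 gives $\operatorname{rad}(t)\ge\epsilon\rho$ for small $t$.

If $2C\rho\le\sigma\le\sigma_0$, then by $(*)$
$$F_t^\sigma\cap B\ \subset\ F_0^{\,3\sigma/2}\cap B\ \subset\ F_t^{2\sigma}\cap B.$$
By Lemma II.2 with $Q=B$, the middle set deformation retracts onto $F_0\cap B$, provided $\sigma_0$ is small. The set $F_0\cap B$ is contractible, by the local conic structure of analytic sets. Hence $\operatorname{rad}(t)\le2C\rho$. ∎

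## §3. The proof: behavior under bi-Lipschitz maps

Throughout this section $d\ge2$, and $N$ is an integer with $N>d/a$. In particular $N>d$ and
$$\rho\le\rho^a=o(r)\qquad\text{as }t\to0.$$

We first produce a cycle which bounds in a thick tube around $F_t$ but not in a thin one. We then show that this is impossible if $F_t$ is bi-Lipschitz to a set lying very close to $G_0$.

### §3.1. A cycle and a chain

Put $K=1+2C$.

**Claim III.1.** *Let $0<c\le c_0$. For all small $t\ne0$ there is a chain*
$$\Gamma\subset F_t^{K\rho}\cap B(0,2cr)$$
*whose boundary $\gamma$ lies in $T_c$ and does not bound in $T_{c_0}$.*

*Proof.* Proposition II.1 provides $\gamma$. By $(*)$ it lies in $F_0^{(1+C)\rho}$.

The retraction of Lemma II.2 carries $\gamma$ into $F_0$ within this tube, and moves its points by $O(\rho^a)=o(r)$. The resulting cycle bounds in the contractible set $F_0\cap B(0,2cr)$.

Thus $\gamma$ bounds in $F_0^{(1+C)\rho}\cap B(0,2cr)$. By $(*)$ again, this set is contained in $F_t^{K\rho}$. ∎

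### §3.2. Thinning a chain

Let $Z$ be either $G_0$ or $G_0\times\mathbb C$. Let $h_\tau$ be the retraction onto $Z$ given by Lemma II.2, acting trivially on the factor $\mathbb C$ if there is one.

In the next claim all objects except $Z,h,L,K,c$ depend on an index $k$, which we suppress. The parameter $t$ tends to $0$ as $k\to\infty$.

Let $\phi:A\to A'$ be an $L$-bi-Lipschitz bijection between closed subsets of Euclidean spaces, with $A'$ in the same space as $Z$. By Kirszbraun's theorem, $\phi$ and $\phi^{-1}$ extend to $L$-Lipschitz maps $\Phi$ and $\Psi$ of the ambient spaces.

**Claim III.2.** *Let $\Gamma\subset A^{K\rho}$ be a chain with boundary $\gamma\subset A^{c\rho}$. Assume that $\Phi(\Gamma)$ tends to the origin, and that*
$$|\operatorname{dist}(\cdot,A')-\operatorname{dist}(\cdot,Z)|=o(\rho)\tag{$\dagger$}$$
*uniformly on the tube of radius $r$ around $\Phi(\Gamma)$. Then, for large $k$, the cycle $\gamma$ bounds a chain which is contained in $A^{2L^2c\rho}$ and lies within distance $o(r)$ of $\Gamma$.*

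*Proof.* Let $u\in\Gamma$. We have $\operatorname{dist}(\Phi(u),A')\le L\operatorname{dist}(u,A)$, so $\operatorname{dist}(\Phi(u),Z)=O(\rho)$ by $(\dagger)$. The points $h_\tau\Phi(u)$ are therefore defined, and lie within $O(\rho^a)=o(r)$ of $\Phi(u)$. In particular $(\dagger)$ applies to them.

Put $H_\tau=\Psi\circ h_\tau\circ\Phi$. Then
$$\operatorname{dist}(H_\tau(u),A)\le L\operatorname{dist}(h_\tau\Phi(u),Z)+o(\rho).$$
The retraction does not increase the distance to $Z$, and it ends in $Z$. Using $(\dagger)$ once more, we find
$$\operatorname{dist}(H_\tau(u),A)\le L^2\operatorname{dist}(u,A)+o(\rho),\qquad \operatorname{dist}(H_1(u),A)=o(\rho).$$

Let $p\in A$ be a point nearest to $u$. Since $\Psi\Phi(p)=p$, both $u$ and $H_0(u)=\Psi\Phi(u)$ lie in the ball of radius $L^2|u-p|$ around $p$. So does the segment joining them.

Follow these segments, and then the homotopy $H_\tau$. Every point of $\Gamma$ moves by $o(r)$. For large $k$, the points of $\gamma$ stay in $A^{2L^2c\rho}$, and the whole chain $H_1(\Gamma)$ lies in this tube. The trace of the homotopy on $\gamma$, together with $H_1(\Gamma)$, is the required chain. ∎

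### §3.3. Proof of Theorem I.2

Suppose that (1) fails. After passing to a subsequence, $|s_k|^{1/e}=o(\rho)$, where now $t=t_k$.

Take $c=c_0/(3L^2)$, and let $\Gamma,\gamma$ be as in Claim III.1. Apply Claim III.2 with $\phi=\phi_k$ and $Z=G_0$. Its hypotheses hold:

— The chain $\Gamma$ tends to the origin, near which $A_k$ coincides with $F_{t_k}$. Hence $\Gamma\subset A_k^{K\rho}$ and $\gamma\subset A_k^{c\rho}$.

— The set $\Phi(\Gamma)$ tends to the origin, by the second condition in §1.2.

— Near the origin $A'_k$ coincides with $G_{s_k}$. So $(\dagger)$ follows from $(*)$, applied to $g$.

We conclude that $\gamma$ bounds in
$$F_t^{\,2L^2c\rho}\cap B(0,3cr)\subset T_{c_0}.$$
This contradicts the choice of $\gamma$, and proves (1).

For (2), suppose $d\ne e$. By symmetry we may assume $d>e$, and then $d\ge2$. The hypothesis on the logarithms gives $|s_k|^{1/e}=o(|t_k|^{1/d})$, which contradicts (1). ∎

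### §3.4. Proof of Theorem I.3

Choose $N_0>\max(d,e)/a$, and let $N\ge N_0$. Let $\phi:A\to A'$ be an $L$-bi-Lipschitz homeomorphism between compact neighborhoods of $0$ in $X_N$ and $Y_N$, with $\phi(0)=0$. Suppose, as we may by symmetry, that $d>e$.

Let $r\to0$ through a sequence of positive numbers, and set $t=r^N$. Choose $c>0$ so small that
$$3c\le c_0,\qquad 2L^2c+C\big((1+4c)^N-1\big)^{1/d}\le c_0.\tag{$\dagger\dagger$}$$
Take $\Gamma,\gamma$ from Claim III.1, and place them in the hyperplane $z=r$. Since $F_t\times\{r\}\subset X_N$, they lie in $A^{K\rho}$ and $A^{c\rho}$ respectively.

We check $(\dagger)$ for $Z=G_0\times\mathbb C$. The chain $\Gamma$ lies within $O(r)$ of the origin, and so does the tube of radius $r$ around $\Phi(\Gamma)$. Both $A'$ and $Z$ contain the origin. Hence a point $(y,z)$ of either set which is nearest to a point of this tube has norm $O(r)$. In particular $|z^N|=O(t)$.

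Apply Lemma II.1(3) to $g$, with the value $0$ or $z^N$, keeping $z$ fixed. It gives a point of the other set within distance $O(t^{1/e})$ of $(y,z)$. As $e<d$, this distance is $o(\rho)$, which proves $(\dagger)$.

By Claim III.2, the cycle $\gamma$ bounds in
$$E=A^{2L^2c\rho}\cap B\big((0,r),3cr\big).$$
We claim that the projection $(x,z)\mapsto x$ maps $E$ into $T_{c_0}$.

Let $(x,z)\in E$, and choose $(x',z')\in A$ within distance $2L^2c\rho$ of it. For small $r$ we have $|z'-r|\le4cr$, because $\rho=o(r)$. Therefore
$$|f(x')-t|=|z'^N-r^N|\le\big((1+4c)^N-1\big)\,t.$$
Lemma II.1(3) and $(\dagger\dagger)$ now give $\operatorname{dist}(x,F_t)\le c_0\rho$ and $|x|\le c_0r$, as claimed.

So $\gamma$ bounds in $T_{c_0}$, a contradiction. ∎

## §4. Remarks and applications

### §4.1. Multiplicities at nearby points

Since Theorem I.2 places no restriction on the singularity, it applies along the whole hypersurface.

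**Proposition IV.1.** *Under the hypotheses of Theorem I.2(2), there is a bi-Lipschitz homeomorphism of germs $\phi:(F_0,0)\to(G_0,0)$ such that, for every $x\in F_0$ near $0$, the multiplicity of $f$ at $x$ equals that of $g$ at $\phi(x)$.*

*Proof.* Extend $\phi_k$ and $\phi_k^{-1}$ to $L$-Lipschitz maps $\Phi_k$ and $\Psi_k$. Their values at the origin tend to $0$. By the Arzelà–Ascoli theorem we may assume that they converge locally uniformly.

By Lemma II.1(3), each point of $F_0$ near $0$ is a limit of points of $F_{t_k}$, and likewise for $g$. The limit maps therefore restrict to mutually inverse Lipschitz germs between $F_0$ and $G_0$. Call the first one $\phi$.

The $\phi_k$ satisfy the conditions of §1.2 with $x$ and $\phi(x)$ in place of the origins. Apply Theorem I.2(2) at these points. ∎

A bi-Lipschitz right-left equivalence of $f$ and $g$ restricts to uniformly bi-Lipschitz maps of fibers, with $|s_k|$ comparable to $|t_k|$. So Theorem I.2 contains the invariance theorem of [R-T]. We do not know whether the condition relating $s_k$ to $t_k$ can be omitted from Theorem I.2(2).

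### §4.2. Two examples

Let $f=x^2+y^m$, with $m\ge3$. For any $y_0$ with $|y_0|\le\frac12|t|^{1/m}$, the fiber $F_t$ near $(0,y_0)$, viewed at scale $|t|^{1/2}$, is close to a pair of parallel complex lines. Their distance is comparable to $|t|^{1/2}$. Thus the picture seen from the singular point is also seen from points much farther than $|t|^{1/2}$ from it. This is why we could not simply measure the distance from $F_t$ to the origin. The tube detects the multiplicity through the radius at which the two sheets merge.

Finally, the outer metric is essential in Theorem I.3. For $N$ prime to $6$, the curves $z^N=x^2$ and $z^N=x^3$ are irreducible, so both are bi-Lipschitz to a disk for their inner metrics. For such $N>3$ their multiplicities are $2$ and $3$.
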